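\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\Delta}
\newcommand{\F}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\tuple}[1]{\langle #1\rangle}
\DeclareMathOperator{\depth}{depth}

\title{\sc Colon Ideals and the Cohen-Macaulay Property of Simplicial Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Faridi's theorem that a simplicial tree is
Cohen-Macaulay exactly when it is unmixed. The proof applies one exact
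sequence to a maximal counterexample among the colon ideals of the
facet ideal. The same argument shows that grafted complexes are
Cohen-Macaulay. We also prove, directly from the definition of a leaf,
that unmixed trees are grafted.
\end{abstract}

\section{Introduction}

A square-free monomial ideal with a Cohen-Macaulay quotient is unmixed,
and this paper concerns a class of ideals for which the converse holds.
Villarreal~\cite{Vi} proved the converse for edge ideals of
graph-trees. Faridi introduced simplicial trees in~\cite{Fa1} and
extended the criterion to their facet ideals in~\cite[Corollary
8.3]{Fa2}. Her proof has two parts, each of independent interest. An
unmixed tree is shown to be \emph{grafted}, through a series of
inductions on vertices and facets, and a grafted complex is shown to be
Cohen-Macaulay, through polarization.

The later proofs known to us establish a stronger property and then
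appeal to a theorem that converts it into Cohen-Macaulayness.
Faridi~\cite{Fa3} uses Alexander duality and componentwise linear
ideals, and Soleyman Jahan and Zheng~\cite{SZ} use pretty clean
filtrations. Van Tuyl and Villarreal~\cite{VV}, Morey, Reyes and
Villarreal~\cite{MRV}, and Woodroofe~\cite{W} shell the Stanley-Reisner
complex. The paper~\cite{MRV} also recovers the structure of unmixed
trees. For this it quotes the theorem that trees have no special
cycles~\cite{HHTZ} and the K\"onig property of balanced hypergraphs.

Below we prove the criterion (Theorem~\ref{criterion}) by bounding the
depth directly. If a variable $x$ occurs in just one minimal generator
$xm$ of a square-free monomial ideal $J$, then $J+(m)=J:x$. Both ends
of the exact sequence given by multiplication by $m$ on $R/J$ are then
quotients by colon ideals. For a tree, a leaf supplies such an $x$ in
every colon ideal that is not prime, and for a prime the depth is
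known. This is the whole proof. It needs no structure theorem,
matching, duality, polarization or shelling, and its only homological
tool is the depth lemma. We go on to prove both parts of Faridi's
argument as well (Theorems~\ref{grafted-CM} and~\ref{structure}). No
result on trees or grafting is assumed.

The theorems are known, and our contribution is the shorter route to
them. The closest earlier arguments are \cite[Theorem 5.3]{VV},
\cite[Theorem 3.4]{SZ} and \cite[Theorem 2.8]{MRV}, where induction
along a free vertex already appears. The last of these uses the same
two colon ideals as we do, and the identity $J+(m)=J:x$ appears in
combinatorial form in~\cite[Section 5]{W}. The exact sequence is a
standard way to bound depth; see for instance~\cite[Lemma 2.4]{DS}.
Taking a maximal counterexample imitates the classical proof that a
maximal annihilator is prime.

Section~\ref{definitions} fixes the notation. In Section~\ref{colons}
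we find free variables in the colon ideals of a tree, and in
Section~\ref{CM} we deduce the criterion. The remaining two sections
are not needed for the criterion: Section~\ref{grafting} treats grafted
complexes, and Section~\ref{unmixed} describes the unmixed trees.

\section{Definitions and notation}\label{definitions}

Throughout, $\D$ is a simplicial complex with nonempty vertex set
$V=\{x_1,\ldots,x_n\}$. Every vertex lies in a facet (a maximal face),
and no facet contains another. We write $\tuple{F_1,\ldots,F_t}$ for
the complex with facets $F_1,\ldots,F_t$, and call it a
\emph{subcollection} of $\D$ when the $F_i$ are facets of $\D$.

\begin{definition}[facet ideal]
Let $k$ be any field and $R=k[x_1,\ldots,x_n]$. For $A\subseteq V$ let
$x_A$ be the product of the variables in $A$. The \emph{facet ideal} of
$\D$ is
$$I=\F(\D)=(x_F \mid F \mbox{ a facet of } \D).$$
We call $\D$ \emph{Cohen-Macaulay} when $R/I$ is.
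\end{definition}

\begin{definition}[vertex cover, unmixed]
A \emph{vertex cover} is a set of vertices that meets every facet. The
least size of a vertex cover is written $\al(\D)$. The complex is
\emph{unmixed} if every vertex cover that is minimal under inclusion
has size $\al(\D)$.
\end{definition}

\begin{definition}[leaf, joint, free vertex]\label{leaf}
A facet $F$ is a \emph{leaf} if there is no other facet, or if some
facet $G\neq F$ contains $F\cap H$ for all facets $H\neq F$. Such a $G$
is a \emph{joint} of $F$ provided it meets $F$. A vertex lying in only
one facet is \emph{free}.
\end{definition}

Every leaf has a free vertex: take any vertex of $F\setminus G$, or any
vertex at all if $F$ is the only facet.

\begin{definition}[forest, tree]
A \emph{forest} is a complex all of whose nonempty subcollections have
a leaf. A \emph{tree} is a connected forest.
\end{definition}

\begin{discussion}[Facts from commutative algebra]
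Depth is taken with respect to $(x_1,\ldots,x_n)$. We use three
textbook facts.
\begin{enumerate}
\item[(A)] The associated primes of $R/I$ are the ideals generated by
the minimal vertex covers of $\D$, and $\dim R/I=n-\al(\D)$
\cite[Theorem 5.1.4]{BH}.
\item[(B)] For every associated prime $p$ of $R/I$ one has
$\depth R/I\leq\dim R/p$. The ring $R/I$ is Cohen-Macaulay if and only
if $\depth R/I=\dim R/I$ \cite[1.2.13 and 2.1.27]{BH}.
\item[(C)] (Depth lemma) If $0\to L\to M\to N\to 0$ is an exact
sequence of finitely generated $R$-modules, then
$\depth M\geq\min\{\depth L,\depth N\}$ \cite[1.2.9]{BH}.
\end{enumerate}
\end{discussion}

\section{Colon ideals of a tree}\label{colons}

\begin{definition}[colon ideal]
A \emph{colon ideal} of $\D$ is a proper ideal of the form $J=I:u$,
where $u$ is a monomial. In particular $I=I:1$ is a colon ideal.
\end{definition}

If $U$ is the set of variables dividing $u$, then $J$ is generated by
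the monomials $x_{F\setminus U}$, with $F$ a facet. So there are only
finitely many colon ideals, and they are square-free. A colon ideal
that is prime is an associated prime of $R/I$, so by~(A) it is
generated by a minimal vertex cover.

\begin{definition}[pendant generator, peelable]
A minimal monomial generator of a colon ideal is \emph{pendant} if it
has the form $xm$, where $m\neq1$ and the variable $x$ divides no other
minimal generator. We call $\D$ \emph{peelable} if each of its colon
ideals is prime or has a pendant generator.
\end{definition}

This is a form of the free vertex condition in~\cite[Theorem
2.8]{MRV}. Suppose that $xm$ is a pendant generator of $J$, and let
$g_1,\ldots,g_s$ be the other minimal generators. Then
\begin{equation}\label{identity}
J:x=(m,g_1,\ldots,g_s)=J+(m).
\end{equation}
Neither $x$ nor $m$ lies in $J$, since both properly divide a minimal
generator. As $m\in J:x$ and $x\in J:m$, it follows that
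\begin{equation}\label{larger}
\mbox{$J:x$ and $J:m$ are colon ideals of $\D$ that strictly contain $J$.}
\end{equation}

\begin{lemma}[A forest is peelable]\label{forest}
If $\D$ is a forest, then every colon ideal $J$ of $\D$ that is not
prime has a pendant generator.
\end{lemma}

\begin{proof}
Since $J$ is not prime, it has minimal generators of degree at least
two. List them as $x_{F_1\setminus U},\ldots,x_{F_t\setminus U}$,
choosing one facet for each, and number them so that $F_1$ is a leaf of
$\tuple{F_1,\ldots,F_t}$.

If $t=1$, take any $x\in F_1\setminus U$. If $t>1$, we may assume that
$F_2$ contains $F_1\cap F_j$ for all $j>1$. The first generator does
not divide the second, so some $x\in F_1\setminus U$ lies outside
$F_2$, and hence outside all of $F_2,\ldots,F_t$. In either case the
unlisted minimal generators are variables other than $x$, because
$x\notin J$. So $x_{F_1\setminus U}$ is pendant.
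\end{proof}

\section{Unmixed trees are Cohen-Macaulay}\label{CM}

\begin{proposition}[Depth of a peelable complex]\label{depth}
Let $\D$ be peelable, and let $b$ be the largest size of a minimal
vertex cover. Then $\depth R/I=n-b$. In particular, $\D$ is
Cohen-Macaulay if and only if it is unmixed.
\end{proposition}

\begin{proof}
Suppose that some colon ideal $J$ has $\depth R/J<n-b$, and take $J$
maximal with this property. If $J$ were prime, then $R/J$ would be a
polynomial ring in at least $n-b$ variables, which is impossible. So
$J$ has a pendant generator $xm$, and by~(\ref{identity}) the sequence
$$0\longrightarrow R/(J:m)\stackrel{\cdot m}{\longrightarrow}R/J
\longrightarrow R/(J:x)\longrightarrow 0$$
is exact. By~(\ref{larger}) and the maximality of $J$, both ends have
depth at least $n-b$. By~(C) so does $R/J$, a contradiction.

Thus $\depth R/I\geq n-b$, and (A) and (B) give equality. This number
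equals $\dim R/I$ exactly when $b=\al(\D)$.
\end{proof}

Lemma~\ref{forest} and Proposition~\ref{depth} together prove the
criterion.

\begin{theorem}[Faridi's criterion]\label{criterion}
Let $\D$ be a tree, or more generally a forest, and let $k$ be any
field. Then $k[x_1,\ldots,x_n]/\F(\D)$ is Cohen-Macaulay if and only if
$\D$ is unmixed.
\end{theorem}

\begin{example}
The ideal $I=(xyz,yzu,uv)$ is the facet ideal of a tree considered
in~\cite{Fa2}. Its pendant generator $x\cdot yz$ leads to
$$I:yz=(x,u)\qquad\mbox{and}\qquad I:x=(yz,uv).$$
The first of these is prime. The second leads to $(y,uv)$ and $(z,uv)$,
and these to the primes $(y,u)$, $(y,v)$, $(z,u)$, $(z,v)$. The
quotients by the five primes all have depth three, so
$k[x,y,z,u,v]/I$ is Cohen-Macaulay of dimension three.
\end{example}

\begin{remark}
Proposition~\ref{depth} gives the depth of every forest, unmixed or
not. This formula is also a consequence of sequential
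Cohen-Macaulayness, by~\cite{Fa3} and~\cite[Corollary 3.33]{MV}.
\end{remark}

\section{Grafted simplicial complexes}\label{grafting}

A grafted complex need not be a forest, but we will see that
Proposition~\ref{depth} still applies to it. The following is
\cite[Definition 7.1]{Fa2}, with its conditions (i)--(iv) gathered into
one. It is recursive in the number of facets.

\begin{definition}[grafted]
The complex $\D$ is \emph{grafted} if its leaves partition $V$ and, for
every joint $G$, the subcollection $\D\setminus\tuple{G}$ formed by the
other facets is grafted.
\end{definition}

\begin{definition}[good leaf; see \cite{HHTZ}]
A facet $F$ is a \emph{good leaf} if its intersections with the facets
of $\D$ are totally ordered by inclusion. Equivalently, the vertices of
$F$ can be ordered so that every facet meets $F$ in an initial segment.
\end{definition}

A good leaf is a leaf: in Definition~\ref{leaf}, take $G\neq F$ with
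$F\cap G$ largest. The next lemma removes the recursion from the
definition of grafting; compare~\cite[Remark 7.2]{Fa2}.

\begin{lemma}[Grafting and good leaves]\label{good}
The complex $\D$ is grafted if and only if $V$ is partitioned by good
leaves. In that case these are all the leaves, and no other facet has a
free vertex.
\end{lemma}

\begin{proof}
We use induction on the number of facets in both directions. Suppose
that good leaves $F_1,\ldots,F_r$ partition $V$. No other facet has a
free vertex, so there are no other leaves. A joint meets a leaf
different from itself, so it is none of the $F_i$. After its removal
the $F_i$ are still good leaves partitioning $V$, so what remains is
grafted by induction. Hence $\D$ is grafted.

For the converse we show that every leaf $F$ of a grafted complex is
good. This is clear if $F$ meets no other facet. Otherwise let $G$ be a
joint of $F$. A free vertex of $F$ lies in some leaf of the grafted
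complex $\D\setminus\tuple{G}$, and that leaf can only be $F$. By
induction $F$ is a good leaf of $\D\setminus\tuple{G}$. Since $F\cap G$
contains $F\cap H$ for every facet $H\neq F$, the leaf $F$ is good in
$\D$ too.
\end{proof}

\begin{theorem}[A grafted complex is Cohen-Macaulay]\label{grafted-CM}
A grafted complex $\D$ with $r$ leaves is unmixed with $\al(\D)=r$, and
is Cohen-Macaulay over every field.
\end{theorem}

\begin{proof}
Let $F_1,\ldots,F_r$ be the leaves. By Lemma~\ref{good} we can order
each $F_i$ so that all facets meet it in initial segments. A minimal
vertex cover meets each $F_i$. It cannot contain two vertices of $F_i$,
because every facet containing the later one contains the earlier one.
So it has exactly $r$ elements.

By Proposition~\ref{depth} it remains to show that $\D$ is peelable.
Let $J=I:x_U$ be a colon ideal that is not prime. The support of each
minimal generator of $J$ has the form $G\setminus U$ with $G$ a facet,
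so it meets each $F_i\setminus U$ in an initial segment. Choose a
minimal generator $x_T$ with $|T|\geq2$, a leaf $F_i$ that meets $T$,
and a minimal generator $x_S$ that divides $x_{F_i\setminus U}$. Both
$S$ and $T$ contain the first vertex of $F_i\setminus U$. Hence
$|S|\geq2$, for otherwise $S\subsetneq T$. A minimal generator
divisible by the last vertex of $S$ is divisible by $x_S$, and so
equals $x_S$. Thus $x_S$ is pendant.
\end{proof}

This recovers \cite[Theorems 7.6 and 8.2]{Fa2}. The idea of obtaining
free vertices from nested intersections is used in~\cite[Section
2]{MRV} to construct a shelling.

\section{The structure of unmixed trees}\label{unmixed}

We now show that an unmixed forest is grafted. As in~\cite{Fa2}
and~\cite[Section 2]{MRV}, we start from $\al(\D)$ pairwise disjoint
facets. For forests their existence is \cite[Theorem 5.3]{Fa2}; here it
is a second consequence of~(\ref{identity}).

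\begin{lemma}[K\"onig property]\label{konig}
A peelable complex with $\al(\D)=r$ has $r$ pairwise disjoint facets.
\end{lemma}

\begin{proof}
We show that every colon ideal contains $r$ pairwise coprime monomials;
for $I$ this gives the lemma. Let $J$ be a maximal counterexample. A
prime colon ideal contains at least $r$ variables, so $J$ has a pendant
generator $xm$. By~(\ref{larger}), $J:x$ contains $r$ pairwise coprime
monomials. Passing to divisors, we may take them from the list
$m,g_1,\ldots,g_s$ in~(\ref{identity}). No entry is taken twice, and
none involves $x$. Replacing $m$ by $xm$, if it occurs, gives $r$
pairwise coprime monomials in $J$, a contradiction.
\end{proof}

The configuration in the next lemma occurs in the proofs of
\cite[Theorem 6.8]{Fa2} and \cite[Theorem 2.12]{MRV}. Two uses of the
definition of a leaf are enough to handle it.

\begin{lemma}[Four facets]\label{four}
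Let $F,G,H$ be facets of a forest, and let
$$x\in(F\cap G)\setminus H\qquad\mbox{and}\qquad
y\in(F\cap H)\setminus G.$$
Then every facet $K\subseteq G\cup H$ contains $x$ or $y$.
\end{lemma}

\begin{proof}
Suppose that $K$ contains neither. Then $F,G,H,K$ meet $\{x,y\}$ in
$\{x,y\}$, $\{x\}$, $\{y\}$, $\emptyset$ respectively, so they are
distinct. Consider a leaf of $\tuple{F,G,H,K}$. It is not $K$, which
has no free vertex. It is not $F$, whose joint would have to contain
both $x$ and $y$. By symmetry we may assume it is $G$. Its joint
contains $x$, and so is $F$. Hence $K\cap G\subseteq F$, which gives
$K\subseteq F\cup H$.

It follows that $K$ is not a leaf of $\tuple{F,H,K}$ either. So one of
$F,H$ is a leaf there, and its joint, which contains $y$, is the other.
Then $K\cap F\subseteq H$ or $K\cap H\subseteq F$. Thus $K\subseteq H$
or $K\subseteq F$, which is impossible for distinct facets.
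\end{proof}

\begin{theorem}[An unmixed forest is grafted]\label{structure}
Let $\D$ be an unmixed forest with $\al(\D)=r$. Then $\D$ is grafted.
It has exactly $r$ leaves, they partition $V$, and no other facet has a
free vertex.
\end{theorem}

\begin{proof}
By Lemmas~\ref{forest} and~\ref{konig} there are pairwise disjoint
facets $F_1,\ldots,F_r$. A minimal vertex cover meets all of them and
has $r$ elements, so
\begin{equation}\label{one}
\mbox{every minimal vertex cover consists of one vertex from each $F_i$.}
\end{equation}
By Lemma~\ref{good} it is enough to show that the $F_i$ exhaust $V$ and
are good leaves.

Let $v$ be a vertex and $G$ a facet containing it. No other facet lies
inside $G$, so $(V\setminus G)\cup\{v\}$ is a vertex cover. A minimal
vertex cover inside this set must contain $v$ in order to meet $G$.
By~(\ref{one}), $v$ lies in some $F_i$.

If some $F=F_i$ is not a good leaf, then there are $G,H,x,y$ as in
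Lemma~\ref{four}. That lemma says that
$$\bigl(V\setminus(G\cup H)\bigr)\cup\{x,y\}$$
is a vertex cover. It meets $G$ only in $x$, and $H$ only in $y$. A
minimal vertex cover inside it therefore contains the two vertices
$x,y$ of $F_i$, contrary to~(\ref{one}).
\end{proof}

Theorems~\ref{criterion}, \ref{grafted-CM} and~\ref{structure} combine
to give the full characterization of \cite[Corollaries 7.8 and
8.3]{Fa2}.

\begin{corollary}[Cohen-Macaulay trees]
For a tree or forest $\D$ and any field $k$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $k[x_1,\ldots,x_n]/\F(\D)$ is Cohen-Macaulay;
\item[(ii)] $\D$ is unmixed;
\item[(iii)] $\D$ is grafted.
\end{enumerate}
\end{corollary}

\begin{thebibliography}{HHTZ}

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen-Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem[DS]{DS} H. Dao, J. Schweig, \emph{Bounding the projective
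dimension of a square-free monomial ideal via domination in clutters},
arXiv:1301.2665.

\bibitem[Fa1]{Fa1} S. Faridi, \emph{The facet ideal of a simplicial
complex}, Manuscripta Math. 109 (2002); arXiv:math/0210110.

\bibitem[Fa2]{Fa2} S. Faridi, \emph{Cohen-Macaulay properties of
square-free monomial ideals}, J. Combin. Theory Ser. A 109 (2005);
arXiv:math/0307403.

\bibitem[Fa3]{Fa3} S. Faridi, \emph{Simplicial trees are sequentially
Cohen-Macaulay}, J. Pure Appl. Algebra 190 (2004); arXiv:math/0308264.

\bibitem[HHTZ]{HHTZ} J. Herzog, T. Hibi, N. V. Trung, X. Zheng,
\emph{Standard graded vertex cover algebras, cycles and leaves}, Trans.
Amer. Math. Soc. 360 (2008); arXiv:math/0606357.

\bibitem[MRV]{MRV} S. Morey, E. Reyes, R. H. Villarreal,
\emph{Cohen-Macaulay, shellable and unmixed clutters with a perfect
matching of K\"onig type}, J. Pure Appl. Algebra 212 (2008);
arXiv:0708.3111.

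\bibitem[MV]{MV} S. Morey, R. H. Villarreal, \emph{Edge ideals:
algebraic and combinatorial properties}, arXiv:1012.5329.

\bibitem[SZ]{SZ} A. Soleyman Jahan, X. Zheng, \emph{Pretty clean
monomial ideals and linear quotients}, arXiv:0707.2914.

\bibitem[VV]{VV} A. Van Tuyl, R. H. Villarreal, \emph{Shellable graphs
and sequentially Cohen-Macaulay bipartite graphs}, J. Combin. Theory
Ser. A 115 (2008); arXiv:math/0701296.

\bibitem[Vi]{Vi} R. H. Villarreal, \emph{Cohen-Macaulay graphs},
Manuscripta Math. 66 (1990).

\bibitem[W]{W} R. Woodroofe, \emph{Chordal and sequentially
Cohen-Macaulay clutters}, Electron. J. Combin. 18 (2011);
arXiv:0911.4697.

\end{thebibliography}

\end{document}
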